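# Chiral Bogoliubons without Vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that topological Bogoliubov excitations of the two-dimensional nonlinear Schrödinger equation need no vortices and can carry any Chern number. In a driven medium with no external potential and either sign of the interaction, one oblique beam of nearly uniform intensity reproduces the low-lying bands of any prescribed periodic magnetic Schrödinger operator, including arbitrarily flat Chern bands. In an undriven repulsive condensate, a superflow through a static scalar lattice yields a full gap with any prescribed Chern number. Both backgrounds are exact, nowhere vanishing and energetically stable. The gaps and Chern numbers are proved for the continuum equation.

***Introduction.—*** Interactions can make the excitations of a Bose fluid topological even when its single-particle bands are trivial. Bardyn, Karzig, Refael and Liew proposed to achieve this with a pumped Kagome vortex lattice, supplemented by a periodic potential when the interactions are repulsive [1]. Parametric driving with a winding phase has a similar effect [2]. Sigurdsson, Li and Liew later dispensed with the potential, in numerical calculations that use a vortex lattice and a second polarization [3]. Other routes use lattices of trapped vortices [4] or chiral condensates in degenerate bands [5,6], with Chern numbers reaching 2 in Refs. [4,6]. Pump-induced topology has also been proposed for one-dimensional Thouless pumps [7]. The two-dimensional schemes above rely on circulating phase patterns, and each treats a particular lattice by tight-binding or numerical methods.

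Here we prove that no circulation is needed, and that either a pump or a potential suffices to produce every Chern number. With a pump alone we can prescribe the entire effective magnetic field and scalar potential felt by the excitations. To our knowledge, none of these statements was previously available. Our starting point is the known fact that a flow acts on waves as a vector potential [8,9]. Its prefactor depends on the local state of the fluid, so an irrotational flow can generate a magnetic field.

We work with

$$
i\partial_t\psi=\left(-\nabla^2+\alpha|\psi|^2+V(\mathbf x)-i\gamma\right)\psi+f(\mathbf x)e^{-i\omega_0t},\tag{1}
$$

where $V$ is real, $\gamma\ge0$ is a loss rate and $f$ is a coherent pump. We treat the case $V=0$ first and the case $f=\gamma=0$ second. Technical steps are proved in the Supplemental Material (SM).

***Theoretical scheme.—*** Consider a stationary field $\psi=\phi_0e^{-i\omega_0t}$ with $\phi_0=\sqrt n\,e^{i\theta}$, where $n>0$ and $\boldsymbol\xi=\nabla\theta$ are smooth and periodic. Such a field has zero circulation around every loop in the plane. Put $g=\alpha n$ and $\mathbf p=-i\nabla$. Fluctuations $e^{i\theta}(ue^{-i\omega t}+v^*e^{i\omega^*t})$ obey $\sigma_zH\Psi=(\omega+i\gamma)\Psi$, with $\Psi=(u,v)$ and

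$$
H=(\mathbf p+\sigma_z\boldsymbol\xi)^2+V-\omega_0+2g+g\sigma_x .\tag{2}
$$

Loss only adds $-i\gamma$ to each frequency, and we omit this shift. The field is *energetically stable* if $H\ge0$. All Bloch frequencies are then real, because $\langle\Psi,H\Psi\rangle=\omega\langle\Psi,\sigma_z\Psi\rangle$.

Following the auxiliary-eigenvalue idea of Ref. [10], we study the Hermitian operator

$$
K_\omega=H-\omega\sigma_z .
$$

A frequency $\omega>0$ lies in a full gap exactly when $K_\omega(\mathbf k)$ is invertible at every quasimomentum $\mathbf k$. The Chern number of the gap is that of the negative eigenspaces of $K_\omega(\mathbf k)$. It equals the total bosonic Chern number [11] of the bands between $0$ and $\omega$ (SM A).

Fix a number $s_0$ with the sign of $\alpha$ and $0<|s_0|<1$, and define

$$
\rho_0=\sqrt{1-s_0^2},\qquad \beta=\frac{\rho_0s_0^2(4-s_0)}{(2-s_0)(1+\rho_0^2)}>0 .
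$$

Given smooth real functions $\vartheta$ and $U$, periodic on a common lattice, let $E_j(\mathbf k)$ be the bands of

$$
h=\left(1-\tfrac12s_0^2\right)(p_x+\beta\,\partial_x\vartheta)^2+p_y^2+U .\tag{3}
$$

**Theorem 1 (no potential).** *Let $V=0$, $\alpha\neq0$ and $\gamma\ge0$. For all large $Q$ there is a smooth pump of frequency $\omega_0=-(2-8s_0+s_0^2)Q^2$ that sustains a stationary field with*

$$
\theta=Qx+\vartheta,\qquad g=4s_0Q^2\,[1+O(1/Q)],\qquad H>0 .
$$

*For each fixed $j$, the $j$th positive Bogoliubov band satisfies, uniformly in $\mathbf k$,*

$$
\omega_j(\mathbf k-\rho_0Q\mathbf e_x)=2\rho_0Q^2+E_j(\mathbf k)/\rho_0+O(1/Q).\tag{4}
$$

*Each gap of $h$ gives, for large $Q$, a Bogoliubov gap with the same Chern number.*

To construct the field, let $\omega_*=2\rho_0Q^2$, write $\rho=\sqrt{1-s^2}$, and introduce

$$
\Phi(s,z)=2\rho_0(1-2s)/\rho+(s^2-4s)z .
$$

We define $s(\mathbf x)$ by

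$$
\Phi\left(s,|\boldsymbol\xi|^2/Q^2\right)=\Phi(s_0,1)-U/Q^2 .\tag{5}
$$

The derivatives are $\partial_s\Phi=(s-2)(2\rho_0/\rho^3+2z)\ne0$ and $\partial_z\Phi=s(s-4)$. Since $|\boldsymbol\xi|^2/Q^2=1+2\partial_x\vartheta/Q+O(Q^{-2})$, the implicit function theorem gives a smooth periodic solution with

$$
s=s_0+O(1/Q),\qquad \rho=\rho_0+\beta\,\partial_x\vartheta/Q+O(Q^{-2}).\tag{6}
$$

These estimates also hold after differentiation in $\mathbf x$. Now set

$$
X=\omega_*/\rho+2|\boldsymbol\xi|^2,\qquad g=sX,\qquad f=(\omega_0+i\gamma+\nabla^2-g)\phi_0 .\tag{7}
$$

Then $n=g/\alpha>0$, and $\phi_0$ is an exact stationary solution.

With $\boldsymbol\Pi=\mathbf p+\rho\boldsymbol\xi$ and $\mathbf F=(\sigma_z-\rho)\boldsymbol\xi$, Eqs. (2), (5) and (7) give the identity

$$
K_{\omega_*}=\boldsymbol\Pi^2+\boldsymbol\Pi\cdot\mathbf F+\mathbf F\cdot\boldsymbol\Pi+X(1-\rho\sigma_z+s\sigma_x)+U.\tag{8}
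$$

The matrix term has eigenvalues $0$ and $2X\simeq8Q^2$. Its null vector has $\langle\sigma_z\rangle=\rho$, so that $\langle\mathbf F\rangle=0$. Excitations built on this vector feel the vector potential $-\rho\boldsymbol\xi$, whose curl $-\nabla\rho\times\boldsymbol\xi$ stays finite as $Q\to\infty$. Equation (5) cancels the scalar potential of order $Q$ that would otherwise overwhelm this field. SM B eliminates the stiff component with error bounds and completes the proof.

**Corollary.** *(a) Every operator $(\mathbf p-\mathbf A)^2+U$ with smooth periodic $\mathbf A$ and $U$ has the form (3), up to a gauge transformation, a shift of $\mathbf k$, a rotation and a fixed stretch of $x$.*

*(b) For any $L\ge1$, the pump can be chosen so that the lowest $L$ Bogoliubov bands are arbitrarily flat, are followed by gaps arbitrarily close to $4\pi/\rho_0$, and all have Chern number $+1$ (or all $-1$). The $L$th gap then has Chern number $\pm L$.*

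For (a), the substitution $x=(1-s_0^2/2)^{1/2}x'$ makes Eq. (3) isotropic, with magnetic field $\beta\,\partial_{x'}\partial_y\vartheta$. The target field $\nabla\times\mathbf A$ has zero mean. For almost every orientation of the axes, all nonzero reciprocal lattice vectors satisfy $|G_{x'}|,|G_y|\ge c|\mathbf G|^{-2}$ for some $c>0$. Division of Fourier coefficients then gives a smooth periodic $\vartheta$ with the required field. Two periodic vector potentials with equal curl differ by a gradient and a constant, which proves (a).

For (b), we take a uniform field and cancel its mean with thin tubes of one flux quantum each. These become invisible as they shrink, leaving Landau levels (SM C).

***Tight-binding analysis.—*** Without a pump, the background must conserve current, so its density and phase can no longer be chosen independently. Every Chern number nevertheless remains accessible.

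**Theorem 2 (no pump).** *Let $\alpha>0$ and $f=\gamma=0$. For every integer $C\ne0$ there are a smooth real periodic $V$ and a smooth, nowhere vanishing stationary solution of Eq. (1) such that $H\ge0$ and the Bogoliubov spectrum has a full gap with Chern number $C$. Reversing the flow in the same potential gives $-C$.*

We use an array of islands separated by barriers. Let $\nu_1(x)$ and $\nu_2(y)$ be periodic sequences of smooth bumps. Each bump is positive on an open interval (an island), and both functions vanish on the barriers between islands. Fix any $q\in(0,\frac14]$ and set

$$
\begin{gathered}
n_{1,2}=\varepsilon+\nu_{1,2},\qquad n=\frac\varepsilon\alpha\,n_1(x)n_2(y),\qquad \boldsymbol\xi=\frac{\varepsilon q}{n_1(x)}\,\mathbf e_x,\\
V=\omega_0+\frac{\nabla^2\sqrt n}{\sqrt n}-|\boldsymbol\xi|^2-g .
\end{gathered}\tag{9}
$$

Since $\nabla\cdot(n\boldsymbol\xi)=0$, this is an exact solution for every $\varepsilon>0$. The remaining choices are as follows.

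- Along $x$, the barriers have unit length, so the phase changes by $q$ across each one. Bump $j$ has $\int\nu_1=N$ and $\int\nu_1^2=NG_j$.
- Along $y$, the barriers have lengths $1/\kappa_\ell$. Bump $\ell$ has $\int\nu_2=1$ and $\int\nu_2^2=G'_\ell$.

By adjusting heights and widths, all of $N,G_j,G_\ell',\kappa_\ell$ can be given arbitrary positive values. As $\varepsilon\to0$, the operator $H/\varepsilon$ converges (SM D) to the lattice quadratic form

$$
\begin{aligned}
H_{\rm lat}=\sum_{j,\ell}\Big\{&2J\cos q\,(|a_{j\ell}|^2+|b_{j\ell}|^2)-2J\,{\rm Re}\big(e^{iq}\bar a_{j\ell}a_{j+1,\ell}+e^{-iq}\bar b_{j\ell}b_{j+1,\ell}\big)\\
&+\kappa_\ell\big(|a_{j\ell}-a_{j,\ell+1}|^2+|b_{j\ell}-b_{j,\ell+1}|^2\big)+G_jG'_\ell|a_{j\ell}+b_{j\ell}|^2\Big\},
\end{aligned}\tag{10}
$$

where $J=q/(N\sin q)$. SM D also shows that $H\ge0$ for small $\varepsilon$ whenever $J<2\min G_jG'_\ell$. It therefore suffices to make $H_{\rm lat}-\sigma_z$ invertible with Chern number $\pm C$. We do this in two eliminations, using the Schur complement rule of SM A.

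First we pair the rows $(2\mu,2\mu+1)$ into dimers. Fix an integer $m>2\pi/q$ and choose

$$
\begin{gathered}
G'_{2\mu}=G'_{2\mu+1}=\sinh2r_\mu,\qquad G_j=1+J\Gamma_j,\\
\kappa_{2\mu}=\tfrac12(e^{-2r_\mu}+J\eta_\mu),\qquad \kappa_{2\mu+1}=Jv_\mu .
\end{gathered}
$$

Here $r_\mu,v_\mu>0$ and $\eta_\mu$ is real. We take $\Gamma_j=0$ if $m$ divides $j$, and $\Gamma_j=\Gamma>0$ otherwise.

At $J=0$ the dimers decouple. The even block of $H_{\rm lat}-\sigma_z$ on each dimer has determinant $-1$. The odd block is $\cosh2r_\mu-\sigma_z+\sinh2r_\mu\,\sigma_x$, which has the single null vector $(\cosh r_\mu,-\sinh r_\mu)$. Let $c_{j\mu}$ be the amplitude of this mode. The Schur complement onto these modes is $JS+O(J^2)$, with

$$
S=\sum_{j,\mu}\Big\{(e_\mu+\Gamma_jd_\mu)|c_{j\mu}|^2-2{\rm Re}(\tau_\mu\bar c_{j\mu}c_{j+1,\mu})+2w_\mu{\rm Re}(\bar c_{j\mu}c_{j,\mu+1})\Big\}.\tag{11}
$$

The coefficients are

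$$
\begin{aligned}
\tau_\mu&=\cosh2r_\mu\cos q+i\sin q,& d_\mu&=e^{-2r_\mu}\sinh2r_\mu,\\
w_\mu&=\tfrac12v_\mu\cosh(r_\mu+r_{\mu+1}),& e_\mu&=\cosh2r_\mu\left[2\cos q+\eta_\mu+\tfrac12(v_\mu+v_{\mu-1})\right].
\end{aligned}
$$

Thus $w_\mu>0$ and $e_\mu\in\mathbb R$ can be chosen freely. The dependence of a hopping phase on local squeezing is the mechanism of Refs. [1,2]. Here it varies from row to row, while the condensate phase does not.

As $r_\mu$ runs over $(0,\infty)$, $\arg\tau_\mu$ sweeps $(0,q)$. Because $mq>2\pi$, we can choose $r_\mu$ with period $M=2|C|+1$ such that

$$
m\arg\tau_\mu\equiv2\pi\mu/M\pmod{2\pi}.\tag{12}
$$

Second, we take $\Gamma$ large and eliminate the columns with $\Gamma_j\neq0$. For $w_\mu=0$, the $m-1$ eliminated sites in each row segment form a positive tridiagonal matrix $Y_\mu$, with diagonal $e_\mu+\Gamma d_\mu$ and superdiagonal $-\tau_\mu$. Their elimination gives the hopping $-\tau_\mu^m/\det Y_\mu$ and the real on-site energy $e_\mu-\Sigma_\mu$, where

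$$
\Sigma_\mu=|\tau_\mu|^2\left[(Y_\mu^{-1})_{11}+(Y_\mu^{-1})_{m-1,m-1}\right]=O(1/\Gamma).
$$

Put $t_\mu=|\tau_\mu|^m/\det Y_\mu$, which is of order $\Gamma^{1-m}$. For any fixed $E$ and large $\Gamma$, the intermediate value theorem gives $e_\mu\in[-1,1]$ with $e_\mu-\Sigma_\mu=-Et_\mu$. We then set $w_\mu=\sqrt{t_\mu t_{\mu+1}}$. The vertical links between eliminated sites change the Schur complement only by $O(\max_\mu w_\mu/\Gamma^2)$. After the rescaling $c_{j\mu}\to c_{j\mu}/\sqrt{t_\mu}$, it becomes

$$
\sum_{j\in m\mathbb Z,\ \mu}\Big\{-2{\rm Re}\big(e^{2\pi i\mu/M}\bar c_{j\mu}c_{j+m,\mu}\big)+2{\rm Re}(\bar c_{j\mu}c_{j,\mu+1})-E|c_{j\mu}|^2\Big\}+O(\Gamma^{-2}).\tag{13}
$$

This is the Hofstadter Hamiltonian at flux $2\pi/M$, minus $E$. For odd $M$ all its $M-1$ gaps are open [12]. For $r<M/2$, the $r$th gap from the bottom has Chern number of modulus $r$ [13]. We place $E$ in gap number $|C|$, and then choose $\Gamma$ large, $J$ small and $\varepsilon$ small, in this order. By SM A, the frequency $\omega=\varepsilon$ lies in a gap of the continuum problem with Chern number $\pm C$.

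Finally, $\phi_0^*$ solves the same equation and has the opposite Chern number. This proves Theorem 2.

***Exciton-polariton systems.—*** Theorem 1 applies to an unpatterned microcavity, described by Eq. (1) for one polarization. From Eq. (7), the required pump is

$$
f=-(1-s_0)(3-s_0)\,Q^2\,[1+O(1/Q)]\,\phi_0 .
$$

It is a single oblique beam, with phase profile $Qx+\vartheta$ up to a constant and a small correction. Its relative intensity variations are $O(1/Q)$. The ratio of interaction to kinetic energy, $g/Q^2\simeq4s_0$, can be arbitrarily small, at the price of a deeper phase modulation $\vartheta\propto s_0^{-2}$.

For a pattern of period $a$ in the stretched coordinates, the Landau gaps approach $4\pi/(\rho_0a^2)$. They contain neither the tunneling amplitude nor the small factor $(g/\Omega)^2$ that limit the off-resonant gaps of Ref. [1], where $\Omega$ is the on-site detuning. The proof does require $Qa\gg1$, and we have not evaluated its constants. We therefore make no claim to exceed the gap in meV estimated in Ref. [1].

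***Discussion.—*** The net flow in Theorem 2 cannot be removed. Suppose that an undriven, nowhere vanishing stationary field has a periodic phase $\theta$. Multiplying $\nabla\cdot(n\nabla\theta)=0$ by $\theta$ and integrating over a cell gives $\nabla\theta=0$. Then $H$ is real, $K_\omega(-\mathbf k)=K_\omega(\mathbf k)^*$, and every gap has Chern number zero. For vortex-free undriven condensates, a net phase gradient is thus necessary, and in a suitable lattice it is sufficient.

Our theorems concern the bulk. Edge modes follow from the usual bulk-edge correspondence [14], which we do not reprove. At a boundary that preserves $H\geq0$, each branch $\lambda(k_\parallel)$ of $K_\omega$ that crosses zero is a Bogoliubov mode of frequency $\omega$. Its velocity is $\lambda'/\langle\sigma_z\rangle$, and $\langle\sigma_z\rangle=\langle H\rangle/\omega>0$. The chirality of the Hermitian problem is therefore the physical one.

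The lattice of Theorem 2 is designed to allow a proof. Its gap is small and we have not tried to optimize it.

***Conclusion.—*** The vortex-lattice scheme of Ref. [1] combines vortices, a pump and, for repulsive interactions, a potential. We have shown that the vortices can be dropped together with either of the other two ingredients, while retaining energetic stability and reaching every Chern number. With a pump alone, the effective magnetic Schrödinger operator of the excitations can be prescribed.

## Supplemental Material

### A. Gaps, Chern numbers and limits

We regard Bloch functions as elements of $L^2$ of one cell. Suppose first that $H>0$. The compact self-adjoint operator $T=H^{-1/2}\sigma_zH^{-1/2}$ has the inverse Bogoliubov frequencies as its eigenvalues, and

$$
K_\omega=H^{1/2}(1-\omega T)H^{1/2}.
$$

Hence the modes with $0<\omega_j<\omega$ span a maximal subspace on which $K_\omega$ is negative. Orthogonal projection maps any such subspace bijectively onto the negative eigenspace of $K_\omega$. This has two consequences.

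- $\omega_j<\omega$ if and only if the $j$th eigenvalue of $K_\omega$ is negative.
- In a gap, the two families of subspaces are isomorphic bundles over the Brillouin zone. The symplectic Berry connection [11] is a connection on the first, so the Chern numbers agree.

If $H\ge0$ has a Goldstone mode, we regularize by $H\to H+0^+$. This does not change the negative bundle of an invertible $K_\omega$.

We use three standard rules.

**(i) Continuity.** Suppose that $(K^{(\varepsilon)}+c)^{-1}\to(K+c)^{-1}\oplus0$ in norm, uniformly in $\mathbf k$, where $-c$ lies below all the spectra and $K(\mathbf k)$ is always invertible. Then $K^{(\varepsilon)}$ is eventually invertible and has the same Chern number. Indeed, the negative spectral projections converge in norm, and projections at distance less than one define isomorphic bundles.

**(ii) Schur complements.** A Hermitian block matrix with invertible $K_{22}$ is congruent to $(K_{11}-K_{12}K_{22}^{-1}K_{21})\oplus K_{22}$. Congruence preserves invertibility and, by the maximal-subspace argument above, the Chern number. The block $K_{22}$ contributes zero if it is positive, or close to a $\mathbf k$-independent invertible matrix. These are the two cases used in the main text.

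**(iii) Convergence of forms [15].** Let closed forms $t_{\varepsilon,\mathbf k}$ have a common lower bound, and let $t_{\mathbf k}$ be closed but not necessarily densely defined. Assume the following whenever $\varepsilon\to0$ and $\mathbf k_\varepsilon\to\mathbf k$.

- Every sequence of bounded norm and energy has a norm-convergent subsequence. The $t_{\mathbf k}$-energy of its limit is at most the lower limit of the energies along it.
- Every vector in the domain of $t_{\mathbf k}$ is a norm limit of vectors whose energies converge to its own.

Then the resolvents converge in norm, the limit being extended by zero. Compactness of the Brillouin zone makes the convergence uniform in $\mathbf k$.

### B. Proof of Theorem 1

Let $\omega=\omega_*+E/\rho_0$, with $E$ in a bounded set. All estimates are on $L^2(\mathbb R^2)$ and hence uniform in $\mathbf k$.

Choose a smooth periodic real rotation matrix $R(\mathbf x)$ with

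$$
R^T(\rho\sigma_z-s\sigma_x)R=\sigma_z,\qquad R^T\sigma_zR=\rho\sigma_z+s\sigma_x .
$$

Substitute $\Psi=e^{-i\rho_0\theta}R\,(\chi,\zeta)^T$, which produces the shift of $\mathbf k$ in Eq. (4). The matrix term in Eq. (8) becomes ${\rm diag}(0,2X)$. By Eq. (6),

$$
\boldsymbol\Pi\to\mathbf P+\boldsymbol\delta+\mathbf a\,\sigma_y,\qquad
\mathbf F\to\mathbf F'=\begin{pmatrix}0&s\\ s&-2\rho\end{pmatrix}\boldsymbol\xi .
$$

Here $\mathbf P=\mathbf p+\beta\,\partial_x\vartheta\,\mathbf e_x$, and the real vector fields $\boldsymbol\delta$ and $\mathbf a$ are $O(1/Q)$. Define

$$
\|\Psi\|_*^2=\|\mathbf P\chi\|^2+\|\chi\|^2+\|\mathbf P\zeta\|^2+Q^2\|\zeta\|^2 .
$$

We claim that, as a quadratic form, $K_\omega=K^0+O(\|\Psi\|_*^2/Q)$, where

$$
K^0=\begin{pmatrix}\mathbf P^2+U-E&2s_0QP_x\\ 2s_0QP_x&B\end{pmatrix},\qquad B=\mathbf P^2-4\rho_0QP_x+8Q^2 .\tag{14}
$$

The discarded terms are the following.

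1. The contributions of $\boldsymbol\delta$ and $\mathbf a$ to $\boldsymbol\Pi^2$ have coefficients $O(1/Q)$.
2. Their cross terms with $\mathbf F'$ are $2\boldsymbol\delta\cdot\mathbf F'-2\rho\,(\mathbf a\cdot\boldsymbol\xi)\sigma_y$. This matrix is bounded and has no $\chi\chi$ entry.
3. Moving $\mathbf P$ from $\zeta$ to $\chi$ in the off-diagonal term costs $O(\|\chi\|\|\zeta\|)$, since $\nabla\cdot(s\boldsymbol\xi)=O(1)$.
4. Replacing $s\boldsymbol\xi$, $\rho\boldsymbol\xi$ and $X$ by $s_0Q\mathbf e_x$, $\rho_0Q\mathbf e_x$ and $4Q^2$ costs $O\big((\|\mathbf P\chi\|+\|\mathbf P\zeta\|)\|\zeta\|+Q\|\zeta\|^2\big)$.
5. The term $-E\sigma_z/\rho_0$ gives $-E\|\chi\|^2+O(\|\chi\|^2/Q+\|\chi\|\|\zeta\|+\|\zeta\|^2)$.

Since $\|\zeta\|\le\|\Psi\|_*/Q$, each is $O(\|\Psi\|_*^2/Q)$, as claimed.

Completing squares gives $B\ge4(1+s_0^2)Q^2$ and $B\ge\mathbf P^2/3+2Q^2$. The first bound implies

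$$
4|s_0|Q\,|\langle P_x\chi,\zeta\rangle|\le2^{-1/2}\big(\|\mathbf P\chi\|^2+\langle\zeta,B\zeta\rangle\big).
$$

So for a fixed large $c$, the form $K^0+(c\oplus0)$ is bounded below by a positive multiple of $\|\Psi\|_*^2$, uniformly in $Q$. It follows that its inverse differs from $(K_\omega+c)^{-1}$ by $O(1/Q)$. It also follows that all blocks of this inverse other than $\chi\chi$ are $O(1/Q)$.

The $\chi\chi$ block is $(S_Q+c)^{-1}$, where

$$
S_Q=\mathbf P^2+U-E-4s_0^2Q^2P_xB^{-1}P_x=h-E-4s_0^2P_x\left(Q^2B^{-1}-\tfrac18\right)P_x .
$$

The bounds on $B$ give $\|B^{-1}\|=O(Q^{-2})$ and $\|B^{-1}\mathbf P\|=O(1/Q)$. Therefore

$$
Q^2B^{-1}-\tfrac18=\tfrac18B^{-1}(4\rho_0QP_x-\mathbf P^2)
$$

has norm $O(1/Q)$ from the Sobolev space $W^{1,2}$ to $L^2$. Moreover, $P_x(h-E+c)^{-1}$ maps $L^2$ boundedly into $W^{1,2}$, and $(S_Q+c)^{-1}P_x$ is uniformly bounded by coercivity. The resolvent identity yields

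$$
\left\|(K_\omega+c)^{-1}-(h-E+c)^{-1}\oplus0\right\|=O(1/Q).\tag{15}
$$

To prove stability, take $E$ below the spectrum of $h$. Equation (15) gives $H-\omega\sigma_z>0$ for large $Q$. The antiunitary map $\Psi\mapsto\sigma_x\bar\Psi$ preserves $H$ and reverses $\sigma_z$, so $H+\omega\sigma_z>0$ as well. Adding the two inequalities gives $H>0$.

By Eq. (15), the $j$th eigenvalue of $K_\omega$ is $E_j(\mathbf k)-E+O(1/Q)$. The counting statement of SM A then gives Eq. (4), and rule (i) gives the Chern numbers. ∎

### C. Proof of Corollary (b)

Take $U=0$ and a periodic vector potential $\mathbf A_\delta$ with curl

$$
2\pi\Big[1-\sum_{\mathbf R\in\mathbb Z^2}b_\delta(\mathbf x-\mathbf R)\Big],
$$

where $b_\delta$ is a smooth radial bump of integral one, supported in a disk of radius $\delta$. We can choose $\mathbf A_\delta$ to agree outside the disks with the potential $\mathbf A_0$ of point fluxes.

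Away from the lattice points, $\mathbf A_0$ differs from the potential of the uniform field $2\pi$ by a curl-free field with circulations in $2\pi\mathbb Z$. This is the Aharonov–Bohm invisibility of a flux quantum: a single-valued phase factor removes the difference and turns translations into magnetic translations. Points have zero capacity in the plane, so functions vanishing near them are dense in the Landau form domain. The closure of $\|(\mathbf p-\mathbf A_0)\psi\|^2$ on such functions is therefore the Landau form.

We now check rule (iii). The density statement just given supplies the approximating vectors, after multiplication by $e^{i(\mathbf k_\delta-\mathbf k)\cdot\mathbf x}$. Conversely, let $\psi_\delta$ have bounded norm and energy. The diamagnetic inequality bounds $|\psi_\delta|$ in $W^{1,2}$, hence in $L^4$, so no mass concentrates at the flux points. Away from those points, $\psi_\delta$ itself is bounded in $W^{1,2}$. A subsequence thus converges in $L^2$, and weak lower semicontinuity bounds the Landau energy of its limit.

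Consequently, the $j$th band of $(\mathbf p-\mathbf A_\delta)^2$ converges uniformly to $2\pi(2j-1)$, and its projection converges in norm. At one flux quantum per cell, each Landau level is a single band with Chern number $\pm1$, the sign being fixed by the field [13]. Choose $\delta$ small, and then apply part (a) and Theorem 1 with $Q$ large. ∎

### D. Continuum limit and stability in Theorem 2

The limit is of high-contrast type [16], and we verify it directly. Write $\Psi=\sqrt n\,(a,b)$. Equations (2) and (9) give

$$
\langle\Psi,H\Psi\rangle=\int n\Big[|\nabla a|^2+|\nabla b|^2+2\boldsymbol\xi\cdot{\rm Im}(\bar a\nabla a-\bar b\nabla b)+g|a+b|^2\Big].\tag{16}
$$

Introduce the one-dimensional forms

$$
t_{\tilde q,c}[a]=\int\Big[\frac{n_1}{\varepsilon}|a'|^2+2\tilde q\,{\rm Im}(\bar aa')-c\,\frac\varepsilon{n_1}|a|^2\Big]dx,\qquad t_y[a]=\int\frac{n_2}\varepsilon|a'|^2dy .
$$

They act on the $L^2$ vectors $\sqrt{n_1}\,a$ and $\sqrt{n_2}\,a$, respectively. Then

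$$
H/\varepsilon={\rm diag}(t_{q,0},\,t_{-q,0})+t_y+n_1n_2(1+\sigma_x).\tag{17}
$$

We need the cases $(\tilde q,c)=(\pm q,0)$ and $(0,4q^2)$.

*A uniform bound.* Choose a closed core inside each island along $x$, such that the remaining intervals have length at most $6/5$. On each such interval, subtract from $a$ its linear interpolation and apply the Dirichlet Poincaré inequality. The endpoint values are controlled by the trace inequality on the cores, where $\nu_1$ is bounded below. Since $2(6/5\pi)^2<\frac12$, we obtain

$$
\|a\|^2\le\tfrac12\|a'\|^2+C_0\int\nu_1|a|^2 .
$$

For $q\le\frac14$ this gives, uniformly in $\varepsilon$,

$$
t_{\tilde q,c}[a]\ge\tfrac12\int\frac{n_1}\varepsilon|a'|^2-C_0\int n_1|a|^2 .
$$

*The one-dimensional limit.* Sequences of bounded norm and energy are thus bounded in $W^{1,2}$ and satisfy $\int\nu_1|a'|^2=O(\varepsilon)$. They have uniformly convergent subsequences whose limits are constant on each island. On the islands, the first term of $t_{\tilde q,c}$ is nonnegative and the other two tend to zero. On the barriers, the form does not depend on $\varepsilon$.

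Both hypotheses of rule (iii) therefore hold, with the limit form obtained by minimizing over each barrier at fixed end values $a_0,a_1$. For $(\tilde q,c)=(q,0)$, the substitution $w=e^{iqx}a$ turns the barrier integrand into $|w'|^2-q^2|w|^2$. Its minimum is

$$
\frac q{\sin q}\Big[\cos q\,(|a_0|^2+|a_1|^2)-2{\rm Re}(e^{iq}\bar a_0a_1)\Big].
$$

For $(0,4q^2)$, the minimum is at least $-2q\tan q\,(|a_0|^2+|a_1|^2)$. After normalizing by the island mass $N$, the limit of $t_{0,4q^2}$ is thus bounded below by $-4J\sin q\tan q\geq-J$.

The form $t_y$ is nonnegative, and the ordinary Poincaré inequality gives compactness. Its barrier minimum is $\kappa_\ell|a_0-a_1|^2$.

*The two-dimensional limit.* Heat semigroups of tensor sums factorize, so norm-resolvent convergence passes to $t_{\tilde q,c}+t_y$. The function $n_1n_2$ converges uniformly to $\nu_1\nu_2$. By the resolvent identity, it enters the limit through its compression to the island states, which is $G_jG'_\ell$. Hence $H/\varepsilon-\sigma_z$ converges to $H_{\rm lat}-\sigma_z$ in the sense of rule (i).

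*Stability.* The Goldstone mode prevents us from deducing $H\ge0$ from this convergence alone. Put $a_\pm=a\pm b$. Integrating by parts with $\nabla\cdot(n\boldsymbol\xi)=0$ and completing the square in $\nabla a_-$, we find from Eq. (16) that

$$
\begin{aligned}
\langle\Psi,H\Psi\rangle&=\int n\Big[\tfrac12|\nabla a_+|^2+\tfrac12|\nabla a_-|^2+2\boldsymbol\xi\cdot{\rm Im}(\bar a_+\nabla a_-)+g|a_+|^2\Big]\\
&\ge\int n\Big[\tfrac12|\nabla a_+|^2+(g-2|\boldsymbol\xi|^2)|a_+|^2\Big].
\end{aligned}
$$

The last expression is $\varepsilon$ times the form of the scalar operator $\frac12(t_{0,4q^2}+t_y)+n_1n_2$. By the preceding steps, this operator converges in the norm-resolvent sense to one bounded below by $\min G_jG'_\ell-J/2$. If that number is positive, the scalar operator is positive at every $\mathbf k$ for small $\varepsilon$. Therefore $H\ge0$. ∎
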